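\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\paren}[1]{\left(#1\right)}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left|#1\right|}
\def\RR{\mathbb{R}}
\def\e{\epsilon}

\title{Asymptotic behavior of the discrete coagulation-fragmentation
  equations for general initial data: a sharp condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Under detailed balance, a solution of the discrete
  coagulation-fragmentation equations is expected to converge strongly
  to equilibrium if its density is at most a critical value $\rho_s$,
  and weakly to the critical equilibrium otherwise. We prove this for
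  all initial data of finite density, under a condition that compares
  the coagulation of two large clusters with that of a large and a
  small one. For arbitrary data it was known only for systems of
  Becker-D\"oring type. We also show that the expected behavior is
  false in general. For $a_{ij} = i^\alpha j^\beta + i^\beta j^\alpha$
  with $\alpha \leq \beta \leq 1$, $\alpha+\beta \leq 1$ and the usual
  equilibria, it holds if and only if $\alpha \leq 0$ or $\rho_s =
  \infty$, which answers a question of Ca\~nizo. For a class of
  regular coefficients with surface tension it holds if and only if
  $\sum_j a_{1j}/(j\,a_{jj}) = \infty$.
\end{abstract}

\section{Introduction}

A population of clusters that evolves by binary mergers and binary
breakups is described by the discrete coagulation-fragmentation
equations
\begin{equation}\label{eq:CF}
  \dot c_j = \frac12 \sum_{k=1}^{j-1} W_{j-k,k}
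  - \sum_{k=1}^\infty W_{jk},
  \qquad W_{jk} := a_{jk} c_j c_k - b_{jk} c_{j+k}.
\end{equation}
The unknown $c_j(t)$, $j \geq 1$, is the concentration of clusters made
of $j$ particles, and $\sum_j j c_j$ is the \emph{density}. The
coefficients $a_{jk}$, $b_{jk}$ are nonnegative and symmetric. If they
vanish for $\min\{j,k\} > N$ one obtains the generalized
Becker-D\"oring equations, and $N=1$ gives the classical ones.

For the classical equations with detailed balance, Ball, Carr and
Penrose \cite{BCP86} and Ball and Carr \cite{BC88} found a dichotomy.
There is a critical density $\rho_s$. Solutions of density at most
$\rho_s$ converge strongly to the equilibrium of the same density, and
all others converge weakly to the equilibrium of density $\rho_s$. The
dichotomy was extended to the generalized equations by Carr and da
Costa \cite{CdC94} for decaying data, by da Costa \cite{dC98} for small
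data, and by Ca\~nizo \cite{C05} for arbitrary data. It is conjectured
in \cite{C05} that it also holds for the full system \eqref{eq:CF}.

When fragmentation is strong there is no phase transition, and
convergence to equilibrium was proved by Carr \cite{C92}. For weak
fragmentation, the best result we know on the full system is that of
Ca\~nizo \cite{C07}. It requires $a_{ij} \leq K(i^\lambda+j^\lambda)$
and $a_{1j} \geq j^\lambda/K$ for some $0 \leq \lambda<1$, bounds on
$b_{ij}$, and initial data with a finite moment of order at least
$\max\{2-\lambda,1+\lambda\}$. The kernels $i^\alpha j^\beta + i^\beta
j^\alpha$ with $\alpha,\beta>0$ are left there as an open question.
Later work includes rates of convergence \cite{CEL17} and the
two-component Becker-D\"oring system, whose treatment in \cite{S26}
also weakens the assumptions needed for the classical system.

This paper proves the dichotomy for the full system with no condition
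on the initial data, in a form that contains the main theorem of
\cite{C05} and the dichotomy theorem of \cite{C07}. It also disproves
the conjecture in general: for the kernels left open in \cite{C07},
solutions of arbitrarily small density can send almost all of it to
infinite size. The two results meet at the condition
\begin{equation}\label{eq:series}
  \sum_{j=1}^\infty \frac{a_{1j}}{j\, a_{jj}} = \infty .
\end{equation}
Heuristically, a population of clusters of size $L$ in a subcritical
vapor loses a fraction of order $a_{1L}/a_{LL}$ of its density by
evaporation while coagulation doubles its size. It can reach infinite
size if these fractions are summable over $L = 2^k$.

\section{Statement of the main results}

We work in the Banach space $X$ of real sequences with $\norm{c} :=
\sum_{j\geq1} j \abs{c_j} < \infty$, and $X^+$ is its nonnegative cone.
\emph{Strong} convergence is convergence in this norm, and
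\emph{weak-$*$} convergence is termwise convergence with bounded norms.
Weak-$*$ convergence together with convergence of the norms implies
strong convergence \cite[Lemma 3.3]{BCP86}.

\begin{dfn}
  A \emph{solution} with density $\rho_0$ is a function $c:[0,\infty[
  \to X^+$ such that $\norm{c(t)} = \rho_0$ for all $t$ and, for each
  $j$, the function $c_j$ is locally absolutely continuous, the series
  in \eqref{eq:CF} converge absolutely to locally integrable
  functions, and \eqref{eq:CF} holds almost everywhere.
\end{dfn}

Thus we consider all density-conserving solutions, however they are
constructed. The first two hypotheses are assumed throughout the paper.

\begin{hyp}[Growth and positivity]\label{hyp:growth}
  For some $K \geq 1$ and all $i,j \geq 1$, $a_{ij} \leq K(i+j)$ and
  $a_{1j}>0$.
\end{hyp}

With this bound on $a_{ij}$, every $c^0 \in X^+$ is the initial value
of a solution \cite[Theorems 2.4 and 2.5]{BC90}.

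\begin{hyp}[Detailed balance]\label{hyp:db}
  There is a positive sequence $\{Q_j\}$ with $Q_1=1$ such that $a_{ij}
  Q_i Q_j = b_{ij} Q_{i+j}$ for all $i,j$, and $Q_j^{1/j} \to 1/z_s$
  for some $0<z_s<\infty$.
\end{hyp}

It is convenient to put
\[
  q_j := Q_j z_s^j, \qquad \rho_s := \sum_{j=1}^\infty j q_j \in\,
  ]0,\infty],
\]
so that $a_{ij}q_iq_j = b_{ij}q_{i+j}$ and $q_j^{1/j}\to1$. For each
finite $\rho \in [0,\rho_s]$ there is exactly one $\theta \in [0,1]$
for which $c^\rho := \{q_j\theta^j\}_{j\geq1}$ has density $\rho$. This
is the \emph{equilibrium} of density $\rho$.

\begin{thm}\label{thm:weak}
  Every solution with density $\rho_0$ converges weak-$*$, as
  $t\to\infty$, to an equilibrium $c^{\rho_\infty}$ with $\rho_\infty
  \leq \min\{\rho_0,\rho_s\}$.
\end{thm}

This is known under further assumptions \cite{CdC94,C07}. We give a
proof because we need it without conditions on moments or on $b_{ij}$.
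The real problem is to identify $\rho_\infty$.

\begin{dfn}
  We say that \emph{the dichotomy holds} if every solution with density
  $\rho_0 \leq \rho_s$ converges strongly to $c^{\rho_0}$, and every
  solution with density $\rho_0>\rho_s$ converges weak-$*$ to
  $c^{\rho_s}$. Equivalently, $\rho_\infty = \min\{\rho_0,\rho_s\}$ for
  every solution.
\end{dfn}

The next hypothesis is a mild regularity condition on the reactions
that involve a small cluster.

\begin{hyp}[Small clusters]\label{hyp:small}
  There is an $N\geq1$ such that $a_{lj}>0$ for $l \leq N$ and $j \geq
  1$, the sums $A_j := \sum_{l=1}^N a_{lj}$ satisfy $A_j^{1/j}\to1$,
  and for each $\kappa>1$ there is a constant $C_\kappa$ with
  \[
    a_{l,j+k}\, q_{j+k} \leq C_\kappa\, \kappa^k a_{lj}\, q_j
    \qquad (l\leq N,\ j\geq1,\ k\geq0).
  \]
\end{hyp}

The last one limits the coagulation of two large clusters.

\begin{hyp}[Large clusters]\label{hyp:large}
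  There is a nondecreasing sequence with $1 \leq h_j \leq Kj$ such that
  $a_{ij} \leq K A_i h_j$ for $j\leq i$, and one of the following
  holds:
  \begin{enumerate}
  \item[(a)] $\{h_j\}$ is bounded;
  \item[(b)] $\sum_j 1/(jh_j) = \infty$, and for some $\beta<1$ we have
    $A_i \leq K (i/j)^\beta A_j$ for $j \leq i$.
  \end{enumerate}
\end{hyp}

Our main positive result is:

\begin{thm}\label{thm:main}
  Under hypotheses \ref{hyp:growth}--\ref{hyp:large} the dichotomy
  holds.
\end{thm}

\begin{rem}
  Hypothesis \ref{hyp:small} holds if the $a_{lj}$ with $l \leq N$ are
  positive, $a_{l,j+1}/a_{lj}\to1$ and $Q_j/Q_{j+1}\to z_s$. For the
  generalized Becker-D\"oring equations, hypothesis \ref{hyp:large}(a)
  is automatic. Hence theorem \ref{thm:main} contains the main theorem
  of \cite{C05}, and removes from it the sublinear growth, the
  superadditivity of $\log Q_j$, the bound on the increments of
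  $a_{jk}$ and the admissibility of the solution. In \cite{C07}, $q_j$
  is decreasing and $a_{1j}$ is comparable to $j^\lambda$, so our
  hypotheses hold with $N=1$ and $h_j=1$. We remove the moment
  condition and the bounds on $b_{ij}$ used there. We also cover the
  additive kernel $i+j$ and the Brownian kernel
  $(i^{1/3}+j^{1/3})(i^{-1/3}+j^{-1/3})$.
\end{rem}

For the opposite direction, assume that all $a_{ij}$ are positive and
define
\[
  F_L(i) := \sum_{k\leq i/2} \min\{k,L\}\, b_{k,i-k}, \qquad
  \eta_L := \sup_{i,j>L} \frac{F_L(i)}{a_{ij}}, \qquad
  \e_n := 4\sum_{k\geq n}\eta_{2^k}.
\]

\begin{thm}\label{thm:loss}
  Suppose that all $a_{ij}$ are positive and that $\e_n<\infty$ for
  some $n$, so that $\e_n \to 0$. Then every solution satisfies
  \begin{equation}\label{eq:loss}
    \rho_0-\rho_\infty \geq \sum_{j=1}^\infty (j-2^n)_+\, c_j(0) - \e_n
    \qquad\text{for all } n\geq0 .
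  \end{equation}
  The dichotomy fails at every density $\rho_0>0$. More precisely:
  \begin{enumerate}
  \item The values of $\rho_\infty$ obtained from finitely supported
    data of density $\rho_0$ are dense in $[0,\min\{\rho_0,\rho_s\}]$.
  \item In $\{c \in X^+ : \norm{c}=\rho_0\}$ there is a strongly open
    and dense set of initial data from which no solution converges
    strongly.
  \end{enumerate}
\end{thm}

The standard coefficients can now be classified completely. In the next
theorem the range of $\alpha,\beta$ is the whole range allowed by
hypothesis \ref{hyp:growth}.

\begin{thm}\label{thm:power}
  Let $\alpha\leq\beta\leq1$, $\alpha+\beta\leq1$, $z_s>0$, $0<\mu<1$
  and $\sigma,\tau\in\RR$. Let
  \begin{equation}\label{eq:standard}
    a_{ij} = i^\alpha j^\beta + i^\beta j^\alpha, \qquad
    Q_j = z_s^{1-j} j^{-\tau} e^{-\sigma(j^\mu-1)},
  \end{equation}
  with $b_{ij}$ given by detailed balance. The dichotomy holds if and
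  only if $\alpha\leq0$ or $\rho_s=\infty$. In all other cases the
  conclusions of theorem \ref{thm:loss} hold.
\end{thm}

The threshold can be located more finely than by powers.

\begin{thm}\label{thm:sharp}
  Assume hypothesis \ref{hyp:small} with $N=1$, and that $A_j \leq A_i
  \leq K(i/j)^\beta A_j$ for $j\leq i$, where $\beta<1$. Assume also
  that
  \[
    K^{-1}A_ih_j \leq a_{ij} \leq KA_ih_j, \qquad
    b_{ij}\leq \omega_j\, a_{ij} \qquad (j\leq i),
  \]
  where $h_j$ is nondecreasing, $1\leq h_j\leq Kj$ and $\sum_j
  j^2\omega_j<\infty$. Then the dichotomy holds if and only if
  \eqref{eq:series} holds.
\end{thm}

\begin{rem}
  The condition on $b_{ij}$ holds for the $Q_j$ in \eqref{eq:standard}
  whenever the surface tension $\sigma$ is positive; see
  \eqref{eq:ratio}. With such $Q_j$ and $a_{ij} = i^\beta
  (1+\log j)^\gamma$ for $j \leq i$, where $0\leq\beta<1$ and
  $\gamma\geq0$, the dichotomy holds exactly when $\gamma\leq1$. We do
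  not claim a necessary and sufficient condition for arbitrary
  coefficients, nor that hypothesis \ref{hyp:small} is necessary.
\end{rem}

\section{Proofs}

From now on $c$ is a solution with density $\rho_0>0$, the case
$\rho_0=0$ being trivial. The letter $C$ denotes constants that may
depend on the coefficients and on $c$, but not on $t$, $T$, $n$ or $L$.
For $x\in X^+$ we use the free energy and its dissipation in the form
\begin{align*}
  V(x) &:= \sum_{j} x_j\paren{\log\frac{x_j}{q_j}-1}, \\
  D(x) &:= \sum_{i,j}
  \paren{\sqrt{a_{ij}x_ix_j}-\sqrt{b_{ij}x_{i+j}}}^2,
\end{align*}
and we write $D$ for $D(c(t))$. Along with theorem \ref{thm:weak} we
will prove that
\begin{equation}\label{eq:H}
  V(c(t)) + 2\int_s^t D \leq V(c(s)) \quad (0\leq s\leq t),
  \qquad \int_0^\infty D<\infty .
\end{equation}

To prove the dichotomy one has to exclude that
\begin{equation}\label{eq:bad}
  \rho_\infty<\rho_s \quad\text{and}\quad m := \rho_0-\rho_\infty>0 .
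\end{equation}
If \eqref{eq:bad} holds, then $c^{\rho_\infty}_j = q_j\theta^j$ with
$\theta<1$. We then fix $r>0$ with $\theta<r^2<1$, and measure the
excess of $c$ over an exponentially decaying profile by
\[
  g_j := q_jr^{2j}, \qquad
  f_j(t) := \paren{\sqrt{c_j(t)}-\sqrt{g_j}}_+^2 .
\]
Note that $f_j\leq c_j\leq 2f_j+2g_j$. For an integer $L\geq1$ put
\[
  \Phi_L(x) := \sum_{\substack{j\leq i\\ j<2L,\ i>L/2}}
  j\,a_{ij}\,x_ix_j .
\]
This quantity bounds the upward flux of density through sizes of order
$L$. The key result says that the lost density has to cross every scale
through reactions of the excess with itself.

\begin{prp}\label{prp:key}
  Assume hypotheses \ref{hyp:small} and \ref{hyp:large}, and that
  \eqref{eq:bad} holds. Then for every sufficiently large $T$,
  \[
    \int_T^\infty \Phi_L(f(t))\,dt \geq \frac{m}{64}
    \qquad\text{for all sufficiently large } L .
  \]
\end{prp}

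Several ingredients come from earlier work. The use of $V$ and of its
weak-$*$ continuity is due to \cite{BCP86}. Lemma \ref{lem:hardy} below
is a Hardy inequality of the kind used in \cite{JN03,C07,CEL17}. The
comparison of the dissipation with the time that the density needs to
reach a given size appears, in other forms, in \cite{C07,S26}. The test
functions $\min\{j,L\}$ behind theorem \ref{thm:loss} are borrowed from
the theory of gelation \cite{EMP02}.

We begin with the flux identities. Put $G_n(t) := \sum_{j>n}jc_j(t)$
and
\[
  U_n(x) := \sum_{i\leq n<i+j} i\,a_{ij}x_ix_j, \qquad
  B_n(x) := \sum_{i\leq n<i+j} i\,b_{ij}x_{i+j}.
\]

\begin{lem}\label{lem:flux}
  Each $G_n$ is locally absolutely continuous, and
  \begin{equation}\label{eq:G}
    \dot G_n = U_n(c)-B_n(c).
  \end{equation}
  For all $x\in X^+$,
  \begin{equation}\label{eq:average}
    \frac1L\sum_{n=L}^{2L-1}U_n(x) \leq 4\Phi_L(x)
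    \leq 8K\norm{x}\sum_{i>L/2} ix_i .
  \end{equation}
  Finally, let $\phi_j=j\psi_j$, where $\psi$ is bounded and $0\leq
  \psi_{n+1}-\psi_n\leq 1/n$. Then $\sum_j\phi_jc_j$ is locally
  absolutely continuous and
  \begin{equation}\label{eq:weakform}
    \frac{d}{dt}\sum_j\phi_jc_j
    = \frac12\sum_{i,j}(\phi_{i+j}-\phi_i-\phi_j)W_{ij},
  \end{equation}
  the coagulation and fragmentation parts being separately locally
  integrable.
\end{lem}

\begin{proof}
  Equation \eqref{eq:G} follows from $G_n=\rho_0-\sum_{j\leq n}jc_j$
  and the symmetry of $W_{ij}$.

  A pair $(i,j)$ occurs in $U_n$ for at most $\min\{j,L\}$ values of
  $n\in[L,2L[$, and it occurs only if $i<2L$ and $i+j>L$. In that case
  $i\min\{j,L\}/L\leq 2\min\{i,j\}$, $\min\{i,j\}<2L$ and
  $\max\{i,j\}>L/2$. This gives the first inequality in
  \eqref{eq:average}. The second one holds because $a_{ij}\leq2Ki$ for
  $j\leq i$.

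  With $w_n:=\psi_{n+1}-\psi_n$ we have $\sum_j\phi_jc_j =
  \psi_1\rho_0+\sum_nw_nG_n$. Moreover
  \[
    \sum_nw_nU_n(c)=\sum_{i,j}i(\psi_{i+j}-\psi_i)a_{ij}c_ic_j
  \]
  is bounded in time, since $i(\psi_{i+j}-\psi_i)\leq C\min\{i,j\}$.
  Integrate \eqref{eq:G} in time, multiply by $w_n$ and sum. By
  Tonelli's theorem $\sum_nw_nB_n(c)$ is locally integrable as well,
  and symmetrizing in $i,j$ gives \eqref{eq:weakform}.
\end{proof}

\subsection{Proof of the weak convergence}

Considering separately the cases $y\geq e^{-2\sqrt j}$ and
$y<e^{-2\sqrt j}$, we see that for $0\leq y\leq\rho_0$
\begin{equation}\label{eq:xlogx}
  y\abs{\log\frac{y}{q_j}} \leq
  \paren{\abs{\log q_j}+2\sqrt j+\abs{\log\rho_0}}y+e^{-\sqrt j}.
\end{equation}
The factor in parentheses is $o(j)$. Hence the series defining $V$
converges uniformly on $\{x\in X^+:\norm{x}\leq\rho_0\}$, and $V$ is
bounded and weak-$*$ continuous on this set. Also, $V(c^\rho)$ is
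strictly decreasing in $\rho$, because $y(\log(y/q_j)-1)$ is strictly
decreasing on $[0,q_j]$.

The loss terms in the equation for $c_j$ are at most $C_jc_j$, with
$C_j$ independent of time. The gain terms are at least $b_{j1}c_{j+1}$
and, for $j\geq2$, at least $\frac12a_{j-1,1}c_{j-1}c_1$. Since some
$c_k(0)$ is positive, induction downwards from $k$ and then upwards
shows that $c_j(t)>0$ for all $j$ and all $t>0$.

Let $V_n$ and $D_n$ be the partial sums of $V(c(t))$ and $D$ over $j\leq
n$ and over $i+j\leq n$, respectively. Put $\lambda_i:=\log(c_i/q_i)$.
For almost all $t>0$,
\[
  \dot V_n = -\frac12\sum_{i+j\leq n}
  (\lambda_i+\lambda_j-\lambda_{i+j})W_{ij}
  -\sum_{i\leq n<i+j}\lambda_iW_{ij}.
\]
By detailed balance and $(y-z)\log(y/z)\geq4(\sqrt y-\sqrt z)^2$, the
first term is at most $-2D_n$. For the second one, note that
$\lambda_i\leq Ci$, and that \eqref{eq:xlogx} gives
$c_i\abs{\lambda_i}\leq Ci\tilde c_i$, where $\tilde c_i:=c_i+e^{-\sqrt
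  i}$. Therefore
\[
  \dot V_n+2D_n\leq CU_n(\tilde c)+CB_n(c).
\]
Integrating, and using \eqref{eq:G} to eliminate $B_n$, we get for
$0<s<t$
\[
  V_n(t)+2\int_s^tD_n\leq V_n(s)+C\int_s^tU_n(\tilde c)+CG_n(s).
\]
Average this over $n\in[L,2L[$ and let $L\to\infty$. The last two terms
vanish in the limit, by \eqref{eq:average} and dominated convergence.
We obtain the first part of \eqref{eq:H} for $s>0$, and then for $s=0$
by continuity. As $V$ is bounded, $D$ is integrable and $V(c(t))$
decreases to a limit $V_\infty$.

Suppose that $s_n\to\infty$ and $D(c(s_n))\to0$; such sequences exist.
Any weak-$*$ limit point $x$ of $c(s_n)$ satisfies
$a_{1j}x_1x_j=b_{1j}x_{j+1}$ for all $j$, so $x_j=q_j\theta^j$ for some
$\theta \geq 0$. Since $\norm{x}\leq\rho_0$, we have $x=c^\rho$ with
$\rho\leq\min\{\rho_0,\rho_s\}$. The equation $V(c^\rho)=V_\infty$
determines $\rho$, and we call it $\rho_\infty$. Thus $c(s_n)$
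converges weak-$*$ to $c^{\rho_\infty}$ along every such sequence.

Now let $t_n\to\infty$ be arbitrary. Since $D$ is integrable, there are
$s_n^-\leq t_n\leq s_n^+$ with $s_n^+-s_n^-\to0$ and
$D(c(s_n^\pm))\to0$. From $\dot c_j\geq-C_j\rho_0$ we get
\[
  c_j(s_n^-)-o(1)\leq c_j(t_n)\leq c_j(s_n^+)+o(1).
\]
Hence $c_j(t_n)\to c_j^{\rho_\infty}$, and theorem \ref{thm:weak} is
proved.

\subsection{Proof of the proposition}

In the two lemmas below we assume only hypothesis \ref{hyp:small} and
\eqref{eq:bad}. Choose $T_0$ so that $c_l(t)\leq g_l$ for $l\leq N$ and
$t\geq T_0$.

\begin{lem}\label{lem:hardy}
  For $t\geq T_0$ we have $\sum_jA_jf_j\leq CD$.
\end{lem}

\begin{proof}
  Fix $l\leq N$ and put
  \[
    u_j:=\sqrt{c_j/q_j},\quad v_j:=(u_j-r^j)_+,\quad
    d_j:=\abs{u_lu_j-u_{j+l}},\quad p_j:=a_{lj}q_j .
  \]
  Then $p_jv_j^2=a_{lj}f_j$, and detailed balance gives
  $q_l\sum_jp_jd_j^2\leq D$. Since $u_l\leq r^l$, we have $v_{j+l}\leq
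  r^lv_j+d_j$. Since also $v_j=0$ for $j\leq l$, iteration yields
  \[
    v_j\leq\sum_{k\geq1,\ kl<j}r^{(k-1)l}d_{j-kl}.
  \]
  Hypothesis \ref{hyp:small} with $\kappa=1/r$ gives $p_j\leq
  Cr^{-kl}p_{j-kl}$, so
  \[
    \sqrt{p_j}\,v_j\leq C\sum_{k\geq1,\ kl<j}
    r^{kl/2}\sqrt{p_{j-kl}}\,d_{j-kl}.
  \]
  By Minkowski's inequality, $\sum_jp_jv_j^2\leq C\sum_jp_jd_j^2\leq
  CD$. Summing over $l$ finishes the proof.
\end{proof}

It follows that the lost density cannot stay below a given size for
long.

\begin{lem}\label{lem:time}
  For each $m'<m$ there is a constant $C$ such that, for all $n$, the
  set $\{t\geq0: G_n(t)\leq m'\}$ has measure at most $C\Lambda_n$,
  where $\Lambda_n:=\max_{j\leq n}j/A_j$.
\end{lem}

\begin{proof}
  Put $d:=m-m'$. Choose $J$ with $\sum_{j>J}jg_j\leq d/8$, and then
  $T_1\geq T_0$ such that $\sum_{j\leq J}jc_j(t)\leq\rho_\infty+d/2$
  for $t\geq T_1$. If $t\geq T_1$ and $G_n(t)\leq m'$, then
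  $\sum_{J<j\leq n}jc_j\geq d/2$. Using $c_j\leq2f_j+2g_j$ and lemma
  \ref{lem:hardy},
  \[
    \frac d8\leq\sum_{j\leq n}jf_j\leq C\Lambda_nD .
  \]
  As $D$ is integrable, these times form a set of measure at most
  $C\Lambda_n$. The interval $[0,T_1]$ can be absorbed in the constant,
  because $\Lambda_n\geq1/A_1$.
\end{proof}

We turn to proposition \ref{prp:key}. In the sum $\Phi_L(c)$, where $i$
is the larger index, we use
\[
  c_ic_j\leq 2g_ic_j+4f_ig_j+4f_if_j .
\]
The first term contributes at most $4K\rho_0\sum_{i>L/2}ig_i$. This is
at most $Ce^{-2\delta L}$ for some $\delta>0$, since $g_i^{1/i}\to
r^2<1$. For the second term, hypothesis \ref{hyp:large} gives
$a_{ij}\leq K^2jA_i$, so it contributes at most
$4K^2\sum_jj^2g_j\sum_iA_if_i$. By lemma \ref{lem:hardy}, for $t\geq
T_0$,
\begin{equation}\label{eq:split}
  \Phi_L(c)\leq Ce^{-2\delta L}+CD+4\Phi_L(f).
\end{equation}

Fix $T\geq T_0$. Since $A_j^{1/j}\to1$, we have
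$\Lambda_{2L}=e^{o(L)}$. By lemma \ref{lem:time}, for all large $L$
there is a time $t\in[T,T+e^{\delta L}]$ with $G_{2L}(t)>m/2$. For
large $L$ we also have $G_L(T)\leq m/8$. Hence
$G_n(t)-G_n(T)\geq3m/8$ for all $n\in[L,2L[$. Average over these $n$
and use \eqref{eq:G}, \eqref{eq:average} and \eqref{eq:split}:
\[
  \frac{3m}{8}\leq4\int_T^t\Phi_L(c)
  \leq Ce^{-\delta L}+C\int_T^\infty D+16\int_T^\infty\Phi_L(f).
\]
If $T$ is large, and then $L$ is large, the first two terms on the
right add up to at most $m/8$. This proves the proposition.

\subsection{Proof of the main theorem}

Suppose that \eqref{eq:bad} holds. In case (a) of hypothesis
\ref{hyp:large}, lemma \ref{lem:hardy} gives for $t\geq T_0$
\[
  \Phi_L(f)\leq C\sum_jjf_j\sum_iA_if_i\leq CD .
\]
Since $\int_T^\infty D\to0$ as $T\to\infty$, this contradicts
proposition \ref{prp:key}.

In case (b) we sum over the scales $L=2^k$, $k \geq 0$. In $\Phi_L$ we
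have $a_{ij}\leq KA_ih_{2L}$, and a given pair $j\leq i$ occurs for at
most $3+\log_2(i/j)$ of these scales. Moreover $jA_i\leq
K(j/i)^{1-\beta}\,iA_j$. Hence, for $t\geq T_0$,
\begin{align*}
  \sum_{L=2^k}\frac{\Phi_L(f)}{h_{2L}}
  &\leq K^2\sum_{j\leq i}\paren{\frac ji}^{1-\beta}
  \paren{3+\log_2\frac ij}\,if_i\,A_jf_j \\
  &\leq C\rho_0\sum_jA_jf_j\leq CD .
\end{align*}
Integrating in time and using proposition \ref{prp:key}, we find that
$\sum_k1/h_{2^k}<\infty$. As $h$ is nondecreasing, this is equivalent
to $\sum_j1/(jh_j)<\infty$, which contradicts (b).

Thus $\rho_\infty=\min\{\rho_0,\rho_s\}$. If $\rho_0\leq\rho_s$ the
limit has the same norm as $c(t)$, so the convergence is strong.
Theorem \ref{thm:main} is proved.

\subsection{Proof of the loss of density}

We now prove theorem \ref{thm:loss}. Put
\[
  y_L:=\sum_j(j-L)_+c_j,\qquad \nu_L:=\sum_{j>L}c_j,\qquad
  P_L:=\sum_{i,j>L}a_{ij}c_ic_j .
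\]
The functions $y_L$ and $\nu_L$ are continuous in time, and
\begin{equation}\label{eq:double}
  y_{2L}\geq y_L-L\nu_L .
\end{equation}
For $\phi_j=(j-L)_+$, the number $\phi_{i+j}-\phi_i-\phi_j$ lies
between $0$ and $\min\{i,j,L\}$. It vanishes if $i+j\leq L$ and equals
$L$ if $i,j>L$. So \eqref{eq:weakform} gives
\[
  \dot y_L\geq\frac L2P_L-\sum_{i>L}F_L(i)c_i .
\]
Take $L$ with $\eta_L<\infty$, and note that $\eta_L>0$. By the
definition of $\eta_L$, we have
$\nu_L\sum_{i>L}F_L(i)c_i\leq\eta_LP_L$. Consequently
\begin{equation}\label{eq:growth}
  \dot y_L\geq\frac L4P_L\qquad\text{whenever } L\nu_L\geq4\eta_L .
\end{equation}
At such times, with $R:=\rho_0L/(2\eta_L)$, we have
$\sum_{i>R}c_i\leq2\eta_L/L$, and therefore $\sum_{L<i\leq
  R}c_i\geq2\eta_L/L$. As all $a_{ij}$ are positive, $P_L$ is then
bounded below by a positive number independent of time. Since
$y_L\leq\rho_0$, the inequality $L\nu_L\geq4\eta_L$ cannot hold on an
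unbounded time interval.

Fix $n$ such that $m_0:=y_{2^n}(0)-\e_n>0$; for any other $n$,
\eqref{eq:loss} is trivial. Put $t_n:=0$ and, for $k\geq n$, let
$t_{k+1}$ be the first time $t\geq t_k$ at which
$2^k\nu_{2^k}(t)\leq4\eta_{2^k}$. We have just seen that it is finite.
By \eqref{eq:double} and \eqref{eq:growth},
\[
  y_{2^{k+1}}(t_{k+1})\geq y_{2^k}(t_{k+1})-4\eta_{2^k}
  \geq y_{2^k}(t_k)-4\eta_{2^k}.
\]
Hence $G_{2^k}(t_k)\geq y_{2^k}(t_k)\geq m_0$ for all $k\geq n$. In
particular, for each fixed $J$, we have $G_J(t_k)\geq m_0$ for all
large $k$.

If $t_k$ had a finite limit $t_*$, then $G_J(t_*)\geq m_0$ for all $J$,
which is impossible for $c(t_*)\in X$. So $t_k\to\infty$, and theorem
\ref{thm:weak} gives $\rho_0-\sum_{j\leq J}jc_j^{\rho_\infty}\geq m_0$.
Letting $J\to\infty$ proves \eqref{eq:loss}.

For statement 1, fix $0\leq\rho<\min\{\rho_0,\rho_s\}$. Let $x^n$ agree
with $c^\rho$ at sizes $j\leq n$, and place the rest of the density
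$\rho_0$ at size $4^n$. Let $\rho_\infty^n$ be the limit density of a
solution starting from $x^n$. By \eqref{eq:loss},
$\limsup_n\rho^n_\infty\leq\rho$. By \eqref{eq:H} and the weak-$*$
continuity of $V$,
\[
  V(c^{\rho^n_\infty})\leq V(x^n)\to V(c^\rho).
\]
As $V(c^\rho)$ is strictly decreasing in $\rho$, it follows that
$\liminf_n\rho_\infty^n\geq\rho$. So $\rho^n_\infty\to\rho$.

For statement 2, consider the data for which the right hand side of
\eqref{eq:loss} is positive for some $n$. They form an open set, and no
solution starting there converges strongly. Given any datum $x$ of
density $\rho_0$ and $0<\delta<1$, add to $(1-\delta)x$ a density
$\delta\rho_0$ at size $2^{n+1}$. The result is within $2\delta\rho_0$
of $x$, and it belongs to our set as soon as $\e_n<\delta\rho_0/2$.
This completes the proof.

\subsection{Proof of the sharp criteria}

\begin{proof}[Proof of theorem \ref{thm:sharp}]
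  Here $a_{jj}/a_{1j}$ is comparable to $h_j$. If \eqref{eq:series}
  holds, then so does hypothesis \ref{hyp:large}(b), and theorem
  \ref{thm:main} applies. Suppose that it fails, so that
  $\sum_k1/h_{2^k}<\infty$. Since $A$ and $h$ are nondecreasing,
  $a_{ij}\geq K^{-1}A_ih_L$ for all $i,j>L$, and
  \[
    F_L(i)\leq KA_i\sum_kkh_k\omega_k\leq CA_i .
  \]
  So $\eta_L\leq C/h_L$, and theorem \ref{thm:loss} applies.
\end{proof}

For theorem \ref{thm:power} we need one more positive result. It covers
the case in which breakup into two large pieces is frequent enough to
stop the escape.

\begin{prp}\label{prp:heavy}
  Assume hypothesis \ref{hyp:small} with $N=1$. Suppose that, for some
  $0<\alpha\leq\beta<1$ and all $j\leq i$,
  \[
    K^{-1}i^\beta j^\alpha\leq a_{ij}\leq Ki^\beta j^\alpha,\qquad
    b_{ij}\geq K^{-1}j^{-2}a_{ij}.
  \]
  Then the dichotomy holds.
\end{prp}

\begin{proof}
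  Suppose that \eqref{eq:bad} holds. Put $\chi_j:=jL/(j+L)$ and
  $Z:=\sum_j\chi_jc_j$. We have $\frac12\min\{j,L\}\leq\chi_j\leq
  \min\{j,L\}$, $\chi_{i-j}\geq\chi_i/2$ for $j\leq i/2$, and
  \[
    \chi_i+\chi_j-\chi_{i+j}
    =\frac{\chi_i\chi_j}{L}\cdot\frac{i+j+2L}{i+j+L}.
  \]
  Applying \eqref{eq:weakform} to $\phi_j=j-\chi_j$, we get
  \begin{equation}\label{eq:Z}
    -\dot Z\leq\frac1L\sum_i\chi_ic_i\Gamma_i,\qquad
    \Gamma_i:=2\sum_{j\leq i}\chi_ja_{ij}c_j
    -\frac14\sum_{j\leq i/2}\chi_jb_{j,i-j}.
  \end{equation}
  Write $\ell:=\min\{i,L\}$. Keeping the terms with
  $j\leq\min\{i/2,L\}$, we find a $\gamma>0$, independent of $L$, such
  that
  \[
    \frac14\sum_{j\leq i/2}\chi_jb_{j,i-j}
    \geq2K\gamma\,i^\beta\ell^\alpha\qquad(i\geq2).
  \]
  Given $J,R\geq1$, put $S:=\sum_{j>J}\chi_jc_j$. Split the first sum
  in $\Gamma_i$ at $J$ and at $RL$. In the middle range $j\leq R\ell$.
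  In the upper range $\ell=L$ and $\chi_jj^\alpha\leq L^\alpha
  R^{\alpha-1}j$. Hence, for $i\geq2$,
  \begin{equation}\label{eq:Gamma}
    \Gamma_i\leq2Ki^\beta\left[J^\alpha\rho_0
      +\ell^\alpha\paren{R^\alpha S+R^{\alpha-1}\rho_0-\gamma}\right].
  \end{equation}

  We choose the parameters in the following order. Take $R$ with
  $R^{\alpha-1}\rho_0\leq\gamma/3$, and $0<\delta<m$ with
  $R^\alpha\delta\leq\gamma/3$. Take $J$ and $T$ such that $\sum_{j\leq
    J}jc_j(t)\geq\rho_\infty-\delta/4$ for $t\geq T$. Take $I\geq2$
  with $J^\alpha\rho_0\leq\gamma I^\alpha/3$. Finally let
  $L\geq\max\{I,4J\rho_0/\delta\}$. Since $\chi_j\geq(1-J/L)j$ for
  $j\leq J$, we have $\sum_{j\leq J}\chi_jc_j\geq\rho_\infty-\delta/2$
  for $t\geq T$.

  If $t\geq T$ and $Z(t)\leq\rho_\infty+\delta/2$, then $S\leq\delta$,
  and \eqref{eq:Gamma} shows that $\Gamma_i\leq0$ for $i\geq I$. For
  $i<I$, $\Gamma_i$ is bounded above independently of $L$ and $t$. By
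  \eqref{eq:Z}, $\dot Z\geq-C_1/L$ at almost all such times, with
  $C_1>0$ independent of $L$. Moreover
  $Z(T)\to\rho_0>\rho_\infty+\delta/2$ as $L\to\infty$. So for all
  large $L$,
  \[
    Z(t)\geq\rho_\infty+\frac\delta4
    \qquad\text{for } T\leq t\leq T+\frac{\delta L}{4C_1}.
  \]
  Fix an integer $M\geq8\rho_0/\delta$. Since
  $Z\leq\rho_0-G_{ML}+\rho_0/M$, we have $G_{ML}\leq m-\delta/8$ on
  this whole interval. By lemma \ref{lem:time}, its length is at most
  $C\Lambda_{ML}\leq C(ML)^{1-\beta}$. As $\beta>0$, this is false for
  large $L$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:power}]
  For $j\leq i$ we have $i^\beta j^\alpha\leq a_{ij}\leq2i^\beta
  j^\alpha$. Hypotheses \ref{hyp:growth}--\ref{hyp:small} hold with
  $N=1$, because $a_{1,j+1}/a_{1j}\to1$ and $q_{j+1}/q_j\to1$. If
  $\alpha\leq0$, then $a_{ij}\leq2A_i$ for $j\leq i$, and theorem
  \ref{thm:main} applies.

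  Let $\alpha>0$, so that $\alpha\leq\beta<1$. For $j\leq i$,
  \begin{equation}\label{eq:ratio}
    \frac{b_{ij}}{a_{ij}}=\frac{q_iq_j}{q_{i+j}}
    =z_se^\sigma\paren{1+\frac ji}^\tau j^{-\tau}
    e^{-\sigma\xi_{ij}j^\mu},
  \end{equation}
  where $\xi_{ij}:=(i^\mu+j^\mu-(i+j)^\mu)/j^\mu$ lies in
  $[2-2^\mu,1]$. If $\rho_s=\infty$, then either $\sigma<0$, or
  $\sigma=0$ and $\tau\leq2$. In both cases $j^2b_{ij}/a_{ij}$ is
  bounded below by a positive constant, and proposition
  \ref{prp:heavy} applies.

  If $\rho_s<\infty$, then either $\sigma>0$, or $\sigma=0$ and
  $\tau>2$. In both cases $b_{ij}\leq\omega_ja_{ij}$ for $j\leq i$,
  with $\sum_jj\omega_j<\infty$. Since $a_{ij}\geq i^\beta L^\alpha$
  for all $i,j>L$,
  \[
    \eta_L\leq2L^{-\alpha}\sum_k\min\{k,L\}\,k^\alpha\omega_k .
  \]
  As $0<\alpha<1$, the sum of $L^{-\alpha}\min\{k,L\}$ over $L=2^n$,
  $n\geq0$, is at most $Ck^{1-\alpha}$. Therefore $\e_0\leq
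  C\sum_kk\omega_k<\infty$, and theorem \ref{thm:loss} applies.
\end{proof}

\end{document}
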